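\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Heegner divisors and splitting curves]{Heegner divisors of plane quartics\\ and the degrees of splitting curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Artebani proved that the generic plane quartic on a Heegner divisor of type $n>1$ and index $m$ in Kond\=o's ball quotient has a rational splitting curve of degree $N-2$, where $N=2n/m$. We show that $N$ determines the divisor, which answers her question. Every smooth quartic on it has a splitting curve of degree at most $\sqrt{2N}+2$ with smooth rational preimages in the $K3$ surface. We find the exact least degree and, for the very general quartic, all degrees of essential rational splitting curves. We also prove Artebani's conclusion for every quartic with at most one hyperflex, and show that it can fail with two.
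\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A smooth complex plane quartic $C=\{f=0\}$ determines a double plane $S$, which is a Del Pezzo surface, and a fourfold plane $X=\{t^4=f\}$, which is a $K3$ surface. Kond\=o \cite{K1} proved that the periods of $X$ identify the moduli space of smooth quartics with an open subset of a six dimensional ball quotient. The Picard number of $X$ jumps along countably many irreducible hypersurfaces in this quotient, the \emph{Heegner divisors}.

Artebani \cite{A} described these divisors by means of \emph{splitting curves}, that is, irreducible plane curves whose inverse image in $X$ has four components. She attached to a Heegner divisor a type $n\geq1$ and an index $m\in\{1,2\}$. We combine them into the integer $N=2n/m$, which is odd exactly when $m=2$. Her main theorem \cite[Theorem 4.6]{A} says that, for $N\geq 3$, the generic quartic on the divisor has a splitting curve of degree $N-2$ whose two preimages in $S$, and hence whose four preimages in $X$, are smooth and rational. Whether type and index determine the divisor was known for $N\leq4$ and left open in general \cite[Remark 4.11]{A}.

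We prove that there is exactly one Heegner divisor $\DD_N$ for each $N$ (Theorem \ref{unique}), and we sharpen Artebani's theorem in three ways. Every quartic has splitting curves whose four preimages are linearly equivalent. We call a splitting curve \emph{essential} if the four classes are distinct, as they are when the preimages are smooth and rational.

First, we find the least degree. Put
$$\delta(N)=\min\{d\geq1:\ d\equiv N \ (\mathrm{mod}\ 2),\ d^2>2N-8\}\ \leq\ \sqrt{2N}+2.$$
\emph{Every} smooth quartic in $\DD_N$ has a splitting curve of degree at most $\delta(N)$ with four smooth rational preimages in $X$, and the very general one has no essential splitting curve of degree less than $\delta(N)$ (Theorem \ref{least}). Here the preimages in $S$ may be singular. It follows that the quartics with an essential splitting curve of degree at most $d$ form a hypersurface with exactly $\binom d2+1$ components.

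Second, we find all degrees. The very general quartic in $\DD_N$ has an essential rational splitting curve of degree $d$ if and only if
\begin{itemize}
\item[a)] $d\equiv N\pmod 2$ and $d^2>2N-8$, or
\item[b)] $N$ is odd, $d$ is even, $d\geq 6$ and $d^2>16\lfloor N/4\rfloor$
\end{itemize}
(Theorem \ref{all}).

Third, we replace genericity by a sharp hypothesis. Artebani's full conclusion, with degree exactly $N-2$ and smooth preimages in $S$, holds for every smooth quartic in $\DD_N$ with at most one hyperflex (Theorem \ref{sections}). It fails for some quartics with exactly two (Proposition \ref{two}).

Some of the methods are borrowed. The proof of uniqueness follows the familiar pattern of Eichler transformations and strong approximation; see \cite{Lu} for recent results of this kind for orthogonal groups. The construction of rational curves by smoothing two smooth rational curves is that of Mori and Mukai \cite{MM}, in the form given in \cite{BHT,HK}. Rational curves of unbounded degree exist on every complex projective $K3$ surface \cite{CGL}, but that result does not list their degrees. Genus one fibrations induced by conic bundles are studied in \cite{GS}.

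\smallskip
Section 1 collects facts on Del Pezzo surfaces, and Section 2 expresses Kond\=o's construction through a hermitian lattice. Heegner divisors are classified in Section 3. The three theorems on splitting curves are proved in Section 4, and Section 5 contains examples. Two lemmas on lattices are left to the Appendix.

\section{Notation and preliminaries}
Let $S$ be a Del Pezzo surface of degree two, with canonical class $K$, and let $I=\Pic(S)$. We refer to \cite{DO} for the following facts. A blow-down to $\PP^2$ gives a basis $e_0,\dots,e_7$ of $I$ with $-K=3e_0-e_1-\dots-e_7$. We put $\deg x=-K\cdot x$. The involution of the anticanonical double cover acts by $\iota x=-(\deg x)K-x$.

The $56$ $(-1)$-curves generate the effective cone and are distinct modulo $2I$. They are the only curves of degree one, and the only irreducible curves of negative square. The lattice $K^\perp$ is of type $E_7$. For each of its roots $\beta$, the \emph{conic class} $F_\beta=-K+\beta$ defines a conic bundle $S\to\PP^1$. For a $(-1)$-curve $e$ the lattice $\langle K,e\rangle^\perp$ is of type $E_6$, and its Weyl group has three orbits on the roots $\beta$ of $K^\perp$, given by $\beta\cdot e=-1,0,1$.

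We call $x\in I$ \emph{ordinary} if $x\not\equiv0,K\pmod{2I}$. Two ordinary elements of $I/2I$ lie in the same orbit of $W(E_7)$ if and only if their squares agree modulo $4$ \cite[Lemmas 2.6 and 2.7]{A}. By the Hodge index theorem,
$$\eps(x)=(\deg x)^2-2x^2$$
is a positive semidefinite quadratic form with radical $\Z K$.

\begin{Lem}\label{eps}
The values of $\eps$ on ordinary classes are exactly the positive integers congruent to $0$ or $3$ modulo $4$.
\end{Lem}
\begin{proof}
No other value occurs, since $x^2\equiv\deg x\pmod2$. Let $y$ range over the span of $e_2-e_3$, $e_3-e_4$, $e_5-e_6$, $e_6-e_7$. By a classical theorem of Liouville, $a^2+ab+b^2+c^2+cd+d^2$ represents all nonnegative integers, so $-y^2$ takes every nonnegative even value. The classes $e_1+y$ and $e_0-e_1+y$ are ordinary, with $\eps=3-2y^2$ and $\eps=4-2y^2$.
\end{proof}

On a quartic $K3$ surface, a $(-2)$-class of positive degree is effective. An irreducible curve has square at least $-2$, with equality exactly when it is smooth and rational.

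We write $\OO=\Z[i]$ and $\theta=1+i$. Hermitian forms are linear in the first variable, and $\nu(\xi)=\langle\xi,\xi\rangle$ is the \emph{norm} of $\xi$. A submodule is \emph{primitive} if the quotient is torsion free, and a vector $\xi\ne0$ is primitive if $\OO\xi$ is.

\section{Kond\=o's model}
\subsection{Periods}
For a smooth quartic $C$, the cover $\pi:X\to\PP^2$ is the composite of double covers $\pi_2:X\to S$ and $\pi_1:S\to\PP^2$. Let $\sigma$ be the automorphism $t\mapsto it$. The eigenlattices of $\sigma^2$ in $H^2(X,\Z)$ are $L_+=\pi_2^*I$ and $L_-=L_+^\perp$.

We work with the dual lattice $G=L_-^*$. It is an $\OO$-module, with $i$ acting as $\sigma^*$. We give it the hermitian form whose real part is $-2$ times the cup product. Dualizing the matrix of $L_-$ in \cite[\S 6.1]{K2} gives
\begin{equation}\label{G}
G=\OO g_0\oplus H\oplus\Delta^{\oplus2},\qquad L_-=2\OO g_0\oplus\theta(H\oplus\Delta^{\oplus 2}).
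\end{equation}
Here $\nu(g_0)=1$, and $H=\OO g_1+\OO g_2$ and $\Delta$ have Gram matrices
$$\begin{pmatrix}0&\theta\\ \bar\theta&0\end{pmatrix},\qquad \begin{pmatrix}2&\theta\\ \bar\theta&2\end{pmatrix}.$$
The real lattice underlying $\Delta$ is the positive definite $D_4$, so $\Delta$ represents every nonnegative even integer.

The signature of $G$ is $(6,1)$. Let $B$ be the ball of negative complex lines in $G\otimes\mathbb R$, and let $\Gamma=U(G)$. The $(-2)$-classes of $L_-$ are the vectors $2\xi$ with $\nu(\xi)=1$ and $\theta\xi$ with $\nu(\xi)=2$, where $\xi\in G$. So Kond\=o's theorem reads as follows.

\begin{Thm}[{\cite[Theorem 2.5]{K1}}]\label{kondo}
The period map identifies the moduli space of smooth plane quartics with $B^\circ/\Gamma$, where $B^\circ$ is the set of points of $B$ orthogonal to no vector of $G$ of norm $1$ or $2$.
\end{Thm}

Let $\Lambda_C\subset G$ be the set of vectors orthogonal to the period of $C$. It is a primitive positive definite submodule of rank at most $6$, and its nonzero vectors have norm at least $3$.

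\subsection{Classes of curves}
The lattices $L_+$ and $L_-$ are glued by a surjection $\gamma:G\to I/2I$ with kernel $L_-$, which satisfies $\gamma(i\xi)=\iota\gamma(\xi)$. Thus $H^2(X,\Z)$ consists of the classes
$$[x,\xi]=\tfrac12\pi_2^*x+\xi,\qquad x\in I,\quad \xi\in G,\quad x\equiv\gamma(\xi)\pmod{2I},$$
and
\begin{equation}\label{int}
2\,[x,\xi]\cdot[y,\eta]=x\cdot y-\re\langle\xi,\eta\rangle .
\end{equation}
We call $\xi$ the \emph{vector} of $[x,\xi]$. This class has degree $\deg x$ in $\PP^3$ and direct image $x$ on $S$. It is algebraic if and only if $\xi\in\Lambda_C$.

Since $H^2(X,\Z)$ is even, $x^2\equiv\nu(\xi)\pmod4$, and so $\deg x\equiv\nu(\xi)\pmod2$. Hence
\begin{equation}\label{theta}
\gamma(\theta\xi)\equiv x+\iota x\equiv\nu(\xi)K .
\end{equation}
As $\ker\gamma\subset\theta G$, it follows that \emph{$x$ is ordinary if and only if $\xi\notin\theta G$}.

For $k\geq1$ put $\mu_k=\lfloor(k^2+5)/2\rfloor$. This is the increasing sequence $3,4,7,10,15,\dots$, and $\mu_k\equiv k\pmod 2$. For $N\equiv k\pmod2$, the inequalities $N\leq\mu_k$ and $k^2>2N-8$ are equivalent.

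\begin{Lem}\label{basic}
Let $\xi\in\Lambda_C\setminus\theta G$ and $k\geq 1$.
\begin{itemize}
\item[i)] If an irreducible curve of degree $k$ has vector $\xi$, then $\nu(\xi)\leq\mu_k$.
\item[ii)] If $\nu(\xi)\leq\mu_k$ and $\nu(\xi)\equiv k\pmod2$, there is an effective $(-2)$-class of degree $k$ with vector $\xi$.
\end{itemize}
\end{Lem}
\begin{proof}
i) If the class is $[x,\xi]$, then $x^2\geq\nu(\xi)-4$ by \eqref{int}, and $k^2-2x^2\geq3$ by Lemma \ref{eps}.

ii) Lemma \ref{eps} gives an ordinary $x$ with $\eps(x)=k^2-2\nu(\xi)+8$. After adding a multiple of $K$ we have $\deg x=k$, and then $x^2=\nu(\xi)-4$. An element of $W(E_7)$ moves $x$ into $\gamma(\xi)$, and $[x,\xi]$ is the required class.
\end{proof}

A line on $X$ has class $[e,\xi]$ with $e$ a $(-1)$-curve, so $\nu(\xi)=3$. Conversely, by ii), every $\xi\in\Lambda_C$ of norm $3$ is the vector of a line, which is unique because $\gamma(\xi)$ determines $e$. The lines of $X$ lie over the lines on which $f$ is a fourth power. Therefore \emph{the hyperflexes of $C$ correspond to the vectors of norm $3$ in $\Lambda_C$, up to units}. The four lines over a hyperflex line are $[e,\pm\xi]$ and $[\iota e,\pm i\xi]$, and they form a plane section.

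\section{Heegner divisors and orbits}
\begin{Def}
Let $\xi\in G$ be primitive of norm $N>0$. The image of $\xi^\perp\subset B$ in $B/\Gamma$ is a \emph{Heegner divisor of norm $N$}.
\end{Def}

In \cite{A} the same divisor is described by a generator $r$ of $L_-\cap\OO\xi$. Its type is $n=-r^2/2$, and its index $m$ is $2$ if $r/2\in G$ and $1$ otherwise. By \eqref{theta}, we can take $r=2\xi$ for odd $N$ and $r=\theta\xi$ for even $N$. So $(n,m)$ is $(N,2)$ in the first case and $(N/2,1)$ in the second.

Let $c_N\in\{0,1\}$ be the residue of $N$ modulo $2$. The vector
$$w_N=c_Ng_0+\lfloor N/2\rfloor g_1+g_2$$
is primitive of norm $N$.

\begin{Thm}\label{unique}
For every $N\geq1$, the group $\Gamma$ is transitive on primitive vectors of norm $N$. Hence there is exactly one Heegner divisor $\DD_N$ of norm $N$, and a Heegner divisor is determined by its type and index.
\end{Thm}
\begin{proof}
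Let $\xi$ be primitive of norm $N$. Its orthogonal complement $W$ in $G\otimes\Q$ has signature $(5,1)$. By Witt's theorem there is $g\in U(G\otimes\Q)$ with $g\xi=w_N$. After composing with an element of $U(W)$ we have $\det g=1$.

Put $G_p=G\otimes\Z_p$. By Lemma \ref{local}, for each prime $p$ there is $h_p\in SU(G_p)$ with $h_p\xi=w_N$, and we take $h_p=g$ for almost all $p$. Then $(g^{-1}h_p)_p$ is a finite adelic point of $SU(W)$. As $W$ is indefinite, the rational points of $SU(W)$ are dense in its finite adelic points, by strong approximation \cite[Theorem 7.12]{PR}. So there is a rational $s\in SU(W)$ such that $h_p^{-1}gs$ preserves $G_p$ for all $p$. Thus $gs\in\Gamma$ and $gs\xi=w_N$.
\end{proof}

The divisors $\DD_N$ are distinct, since a hyperplane determines its primitive normal vector up to a unit. Those with $N\geq3$ contain smooth quartics, and the very general $C\in\DD_N$ has $\Lambda_C=\OO\xi$ with $\nu(\xi)=N$. We also need quartics for which $\Lambda_C$ has rank two.

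\begin{Prop}\label{ranktwo}
Let $\Lambda$ be a positive definite hermitian lattice with basis $\xi_1,\xi_2$ and with no vector of norm $1$ or $2$. If $\langle\xi_2,\xi_1\rangle\equiv\nu(\xi_1)\nu(\xi_2)\pmod\theta$, then $\Lambda\cong\Lambda_C$ for some smooth quartic $C$.
\end{Prop}
\begin{proof}
Put $N_j=\nu(\xi_j)$. Choose $w=(w',w'')\in\Delta^{\oplus2}$, where $w'$ is a basis vector of norm $2$ and $\nu(w'')=N_2-c_{N_2}-2$. Then
$$\xi_1\mapsto w_{N_1},\qquad \xi_2\mapsto c_{N_2}g_0+\theta^{-1}\bigl(\langle\xi_2,\xi_1\rangle-c_{N_1}c_{N_2}\bigr)g_1+w$$
is an isometric embedding in $G$. The coordinates along $g_2$ and $w'$ show that it is primitive. Apply Theorem \ref{kondo} to a very general point of $B$ orthogonal to its image.
\end{proof}

\section{Heegner divisors and splitting curves}
Let $R\subset X$ be an irreducible curve of class $[x,\eta]$ with $\eta\neq0$. The four curves $\sigma^jR$ have distinct classes, so $\pi(R)$ is an essential splitting curve. The maps $R\to\pi_2(R)\to\pi(R)$ are birational, $\pi_2(R)$ has class $x$, and $\pi(R)$ has degree $\deg x$. Every essential splitting curve arises in this way, since a class with vector $0$ is fixed by $\sigma^2$.

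\subsection{The least degree}
We say that $d\geq1$ is \emph{admissible} for $N\geq3$ if it satisfies condition a) or b) of the Introduction. The least admissible degree is $\delta(N)$. Indeed, in case b) we have $d^2\geq4N-8$, so $(d-1)^2\geq d^2/2>2N-8$ and $d-1$ satisfies a).

\begin{Lem}\label{nec}
Let $\xi\in\Lambda_C$ be primitive of norm $N$, and let $R$ be an irreducible curve of class $[x,a\xi]$ with $0\ne a\in\OO$. Then its degree $d$ is admissible for $N$.
\end{Lem}
\begin{proof}
If $\theta\nmid a$, then $d\equiv N\pmod 2$ and a) follows from Lemma \ref{basic}. Suppose $\theta\mid a$. Then $d$ is even and $d^2\geq2x^2\geq2|a|^2N-8$, which gives a) if $N$ is even.

Let $N$ be odd and $l=\lfloor N/4\rfloor$. If $|a|^2\geq4$, then $d^2\geq8N-8>16l$. If $|a|^2=2$, then $x\equiv K$ by \eqref{theta}, so $x^2\equiv2\pmod8$. Together with $x^2\geq2N-4\geq8l-2$ this gives $x^2\geq8l+2$, and again $d^2>16l$.

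For $N\geq5$ this implies $d\geq6$. For $N=3$, let $L_u$ be the line with vector $u\xi$, where $u$ is a unit. The four numbers $R\cdot L_u$ are nonnegative, have sum $d$, and satisfy $R\cdot L_{-u}-R\cdot L_u=3\re(a\bar u)$. Hence $d\geq3(|\re a|+|\operatorname{Im}a|)\geq6$.
\end{proof}

\begin{Thm}\label{least}
Let $C$ be any smooth quartic lying on a Heegner divisor. The least degree of an essential splitting curve for $C$ is
$$\min\{\delta(N):\ C\in\DD_N\},$$
and it is attained by a curve with four smooth rational preimages in $X$. In particular this degree is at most $\delta(N)$ for every smooth $C\in\DD_N$, with equality for the very general one.
\end{Thm}
\begin{proof}
Let $d=\delta(N)$ be the minimum, and let $\xi\in\Lambda_C$ be primitive of norm $N$. By Lemma \ref{nec}, every irreducible curve with nonzero vector has degree at least $d$. By Lemma \ref{basic} there is an effective divisor of square $-2$, degree $d$ and vector $\xi$. One of its components has nonzero vector, and so is the whole divisor. It is therefore a smooth rational curve.
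\end{proof}

\begin{Cor}\label{count}
In the moduli space of smooth quartics, those with an essential splitting curve of degree at most $d$ form a hypersurface with exactly $\binom d2+1$ irreducible components.
\end{Cor}
\begin{proof}
The locus is the union of the $\DD_N$ with $N\geq3$ and $\delta(N)\leq d$. For $d=1$ only $N=3$ occurs. For $d\geq2$, counting odd and even $N$ separately gives $(\mu_d+\mu_{d-1}-3)/2$ values, and $\mu_d+\mu_{d-1}=d^2-d+5$.
\end{proof}

\subsection{All degrees}
\begin{Lem}\label{smooth}
Let $\xi\in\Lambda_C$ be primitive of norm $N$. Let $R_1,R_2\subset X$ be smooth rational curves with $R_1\cdot R_2>0$, whose vectors satisfy $\xi_1\notin\OO\xi$ and $0\neq\xi_1+\xi_2\in\OO\xi$. Then the general quartic in $\DD_N$ has an essential rational splitting curve of degree $\deg R_1+\deg R_2$.
\end{Lem}
\begin{proof}
By local Torelli, the quartic forms near $f$ for which $[R_1+R_2]$ stays algebraic form a smooth hypersurface germ, the inverse image of $\xi^\perp$. An \'etale neighbourhood in the relative Picard scheme realizes this germ by a smooth connected variety $U$. It dominates $\DD_N$, and $\OO_X(R_1+R_2)$ extends to the family of $K3$ surfaces over $U$. By \cite[Proposition 2.1]{HK}, every component of the relative space of genus zero stable maps in the class of this line bundle has dimension at least $\dim U$.

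Glue $R_1$ and $R_2$ at one common point to obtain a stable map $\phi$. Only finitely many genus zero stable maps have image cycle $R_1+R_2$, and $X$ is not uniruled. So $\phi$ is isolated in its fibre over $U$, and a component through $\phi$ dominates $U$.

The maps near $\phi$ are birational onto their images. Those with reducible domain lie over the locus where $[R_1]$ stays algebraic, which is a proper subset since $\xi_1\notin\OO\xi$. So the general map in our component has domain $\PP^1$. Its image is a rational curve with vector $\xi_1+\xi_2\neq0$.
\end{proof}

\begin{Thm}\label{all}
Let $N\geq3$, and let $C\in\DD_N$ be very general. The following are equivalent:
\begin{itemize}
\item[1)] $C$ has an essential splitting curve of degree $d$;
\item[2)] $C$ has an essential rational splitting curve of degree $d$;
\item[3)] $d$ is admissible for $N$.
\end{itemize}
\end{Thm}
\begin{proof}
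By Lemma \ref{nec} and Theorem \ref{least}, it remains to prove 2) for admissible $d>\delta(N)$. Put $k=\lfloor d/2\rfloor$. We construct a special quartic, with lattice $\Lambda$ of rank two, to which Lemma \ref{smooth} applies.

\smallskip
\noindent\emph{Case} a). Here $d\equiv N\pmod 2$ and $N\leq\mu_{d-2}$. Put $N_2=\mu_k$, and put $N_1=\mu_k$ if $N$ is even and $N_1=\mu_k+1$ if $N$ is odd. Let $\Lambda=\OO\xi_1\oplus\OO\xi_2$ with
$$\nu(\xi_j)=N_j,\qquad \langle\xi_1,\xi_2\rangle=\tfrac12(N-N_1-N_2)+qi,$$
where $q\in\{0,1\}$ makes this product congruent to $N_1N_2$ modulo $\theta$. Then $\xi=\xi_1+\xi_2$ is primitive of norm $N$. The vector $\zeta=\xi_1-\xi_2$ has norm $N'=2(N_1+N_2)-N$, and $|\langle\xi,\zeta\rangle|^2=(N_1-N_2)^2+4q^2\leq5$.

If $N$ is even, then $k\geq2$, and $N\leq\mu_{d-2}$ gives $N'\geq4k+4$. If $N$ is odd, it gives $N'\geq2k+9$ for odd $k$ and $N'\geq2k+7$ for even $k$. Thus $N'\geq11$.

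The elements of $\Lambda$ are the vectors $\eta=(s\xi+t\zeta)/2$ with $s,t\in\OO$ and $s\equiv t\pmod 2$. They satisfy
$$4\nu(\eta)\geq(N-1)|s|^2+(N'-5)|t|^2 .$$
Let $\Lambda_0\supset\theta\Lambda$ be the subgroup of index two defined by $\theta\mid t$. We claim:
\begin{itemize}
\item[i)] vectors in $\Lambda_0\setminus\OO\xi$ have norm at least $4$;
\item[ii)] vectors outside $\Lambda_0$ have norm at least $N_1$, unless they are unit multiples of $\xi_2$.
\end{itemize}
For i), either $|t|^2\geq4$, or $|t|^2=2$ and $|s|^2\geq2$. For ii), if $s$ and $t$ are units then $\eta$ is a unit multiple of $\xi_1$ or $\xi_2$. Otherwise one of $|s|^2,|t|^2$ is at least $5$, and $4\nu(\eta)\geq N+N'+2\geq4N_1$.

By Proposition \ref{ranktwo}, $\Lambda$ is the lattice of a smooth quartic. On its $K3$ surface, an effective divisor with vector $\xi_j$ has a component whose vector lies outside $\Lambda_0$, hence outside $\theta G$. This component has degree at least $k$, by ii) and Lemma \ref{basic}. So a $(-2)$-class of degree $k$ with vector $\xi_j$ is the class of a smooth rational curve. Lemma \ref{basic} now provides $R_2$, and also $R_1$ when $N$ is even.

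Let $N$ be odd. Since $N_1\leq\mu_{k+1}$, there is an effective divisor of square $-2$, degree $k+1$ and class $[x,\xi_1]$. If it is integral, we take it as $R_1$. Otherwise it is the sum of a line and an irreducible curve $[y,\eta]$ of degree $k$ with $\eta\notin\Lambda_0$. By ii) and Lemma \ref{basic}, $\eta=u\xi_2$ for a unit $u$. The vector $\xi_1-u\xi_2\in\Lambda_0$ of the line has norm $3$. So i) gives $u=-1$ and $N=3$, and the line is the unique line $[e,\xi]$ with vector $\xi$. From $\mu_k-4\leq y^2\leq(k^2-3)/2$ we get $y^2=\mu_k-4=x^2-1$. As $y=x-e$, this means $x\cdot e=0$.

In this situation it therefore suffices to find $x'\equiv x\pmod{2I}$, with the same degree and square, such that $x'\cdot e\neq0$; then $[x',\xi_1]$ is the class of an integral curve $R_1$. If $k$ is odd, take $x'=\iota x$. If $k$ is even, $\alpha=y+\frac k2K$ is a root of $K^\perp$ with $\alpha\cdot e=1-\frac k2\leq0$. In a suitable basis $e=e_7$, and $\alpha$ is $e_2-e_1$ or $e_7-e_2$. The root $\beta=e_1-e_7$ then has $\beta\cdot\alpha=\beta\cdot e=1$, so $\beta\cdot x=2$. Take $x'=x+2\beta$.

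We now have smooth rational curves $R_j$ of classes $[x_j,\xi_j]$ and of total degree $d$, with $x_j^2=N_j-4$. Moreover $x_1\cdot x_2\geq N_2-4$. This follows from the Hodge index theorem if $k\geq2$, and from the nefness of $x_1$ if $k=1$. Hence
$$2R_1\cdot R_2\geq N_2-4-\tfrac14(N-N')\geq\tfrac12(N'-9)>0,$$
and Lemma \ref{smooth} applies.

\smallskip
\noindent\emph{Case} b). Here $N$ is odd, $d=2k$, $k\geq3$ and $k^2>4\lfloor N/4\rfloor$. Put $N_1=\mu_k$ and
$$(N_2,c)=\begin{cases}(\mu_k,\ i)&\text{if $k$ is odd},\\ (\mu_k-2,\ 1)&\text{if $k$ is even}.\end{cases}$$
The number $N'=N_1+N_2-N$ equals $k^2+5-N$ or $k^2+2-N$ respectively, and in both cases $N'\geq3$. Let $\Lambda=\OO\xi\oplus\OO\xi_1$ with
$$\nu(\xi)=N,\qquad\nu(\xi_1)=N_1,\qquad\langle\xi_1,\xi\rangle=(N+c)/\bar\theta .$$
This product is congruent to $NN_1$ modulo $\theta$. Put $\xi_2=\theta\xi-\xi_1$ and $\zeta=\bar\theta\xi_1-\xi$. Then $\nu(\xi_2)=N_2$, $\nu(\zeta)=N'$ and $\langle\zeta,\xi\rangle=c$.

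The elements of $\Lambda$ are the vectors $\eta=(s\xi+t\zeta)/\bar\theta$ with $s\equiv t\pmod\theta$. They satisfy
$$2\nu(\eta)\geq(N-1)|s|^2+(N'-1)|t|^2 .$$
A vector of $\Lambda_0=\OO\xi+\OO\zeta\supset\theta\Lambda$ is a multiple of $\xi$ or $\zeta$, or has norm at least $4$. A vector outside $\Lambda_0$ has norm at least
$$\tfrac12(N_1+N_2)-1\geq\mu_k-2>\mu_{k-1}.$$
As before, Proposition \ref{ranktwo} and Lemma \ref{basic} give a smooth quartic with lattice $\Lambda$, and smooth rational curves $R_1,R_2$ of degree $k$ and classes $[x_j,\xi_j]$.

The pair $(\eps(x_1),\eps(x_2))$ is $(3,3)$ for odd $k$ and $(4,8)$ for even $k$. So $x=x_1+x_2$ has $\eps(x)\leq12$ or $\eps(x)\leq24$ respectively. By \eqref{theta} we have $x\equiv K$, so $x^2\equiv2\pmod8$ and $\eps(x)\equiv4k^2-4\pmod{16}$. Therefore $\eps(x)$ is $0$ or $12$, and $x^2$ is $2k^2$ or $2k^2-6$. In both cases
$$(R_1+R_2)^2=\tfrac12x^2-N=N'-5\geq-2 .$$
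Thus $R_1\cdot R_2>0$, and Lemma \ref{smooth} applies.
\end{proof}

\subsection{Smooth preimages in the Del Pezzo surface}
A conic class $F$ induces a genus one fibration $X\to S\to\PP^1$. We call $F$ \emph{good} if every component of every fibre has vector $0$.

\begin{Prop}\label{good}
Suppose that $C$ has at most one hyperflex, and let $x\in I$ be ordinary. Then there is a good conic class $F$ with $x\cdot F$ odd.
\end{Prop}
\begin{proof}
Suppose not, and write $\Lambda=\Lambda_C$. Let $e$ be a $(-1)$-curve over the hyperflex line if there is one, and any $(-1)$-curve otherwise. Put $E=\langle K,e\rangle^\perp$.

A fibre component with vector $\eta\neq0$ maps isomorphically to a component of a fibre in $S$. So either it is a line, or it has class $[F,\eta]$ with $\nu(\eta)=4$. For a root $\beta\in E$ we have $F_\beta\cdot e=F_\beta\cdot\iota e=1$, so the fibres of $F_\beta$ contain no line. Hence:
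\begin{itemize}
\item[$(*)$] for every root $\beta\in E$ with $x\cdot F_\beta$ odd, there is $\eta\in\Lambda$ of norm $4$ with $\gamma(\eta)\equiv F_\beta$.
\end{itemize}

\smallskip
\noindent\emph{Even degree.} If $\deg x$ is even, the roots in $(*)$ are those with $x\cdot\beta$ odd. The orthogonal of $E$ in $I/2I$ is $\{0,K,e,K+e\}$, which does not contain $x$. So these roots generate $E$, by Lemma \ref{e6}.

The map $\Lambda/\theta\Lambda\to I/(2I+\Z K)$ induced by $\gamma$ has a source of dimension at most $6$. Its image contains that of $E$, which is the six dimensional space of classes of even degree. The two images are thus equal, and all norms in $\Lambda$ are even. So $C$ has no hyperflex, and $\gamma(\theta\Lambda)=0$ by \eqref{theta}.

It follows that $\gamma(\Lambda)$ has dimension $6$ and is spanned by the $F_\beta$ in $(*)$. These are orthogonal to $x+e$ modulo $2$. Since there is no hyperflex, this holds for all $56$ choices of $e$. But $\gamma(\Lambda)^\perp$ has only four elements, a contradiction.

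\smallskip
\noindent\emph{Odd degree.} We start with a remark. Let $\eta,\eta'\in\Lambda$ satisfy $\nu(\eta)=4$ and $\nu(\eta')\leq4$, with $\gamma(\eta)\cdot\gamma(\eta')$ odd. For every unit $u$ we have $\gamma(u\eta)=\gamma(\eta)$, so $\re\langle u\eta,\eta'\rangle$ is odd by \eqref{int}. It is at most $2$ because $\nu(u\eta-\eta')\geq3$. Therefore
\begin{equation}\label{pm}
\langle\eta,\eta'\rangle\in\{\pm1\pm i\}.
\end{equation}

If $\deg x$ is odd, the roots in $(*)$ are those with $x\cdot\beta$ even. By Lemma \ref{e6} they include the positive roots $\beta_{jk}$, $1\leq j<k\leq4$, of a system $A_3$, with $\beta_{jk}+\beta_{kl}=\beta_{jl}$. Let $\eta_{jk}$ be the corresponding vectors.

Fix $j<k<l$. By \eqref{pm}, the products of $\eta_{jk},\eta_{kl},\eta_{jl}$ with one another lie in $\{\pm1\pm i\}$. We can choose $a,b\in\Z/4$ so that the three products of $\eta_{jk}$, $i^a\eta_{kl}$, $i^b\eta_{jl}$ all have real part $-1$. Indeed, the conditions restrict each of $a$, $b$, $a-b$ to two consecutive residues, and the first two conditions leave three values for $a-b$.

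The sum of these three vectors has norm $6$, and its image under $\gamma$ is $K$. So it is $\theta$ times a vector of norm $3$ in $\Lambda$. Thus $C$ has exactly one hyperflex, and that vector is a unit multiple of a fixed $\eta_0$ with $\gamma(\eta_0)\equiv e$.

By \eqref{pm} we may rescale the six vectors by units so that $\langle\eta_{jk},\eta_0\rangle=\theta$. We have found relations $u\eta_{jk}+u'\eta_{kl}+u''\eta_{jl}=\theta\eta_0$ with units $u,u',u''$. Pairing with $\eta_0$ gives $u+u'+u''=3$, so
$$\eta_{jk}+\eta_{kl}+\eta_{jl}=\theta\eta_0\qquad(j<k<l).$$
Adding the relations for $123$ and $124$, and subtracting those for $134$ and $234$, gives $\eta_{12}=\eta_{34}$. Then $(\beta_{12}-\beta_{34})/2$ is a class of square $-1$ in the even lattice $K^\perp$, a contradiction.
\end{proof}

\begin{Thm}\label{sections}
Let $C$ be a smooth quartic with at most one hyperflex, and let $d\geq1$. The following are equivalent:
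\begin{itemize}
\item[1)] $C$ has a splitting curve of degree $d$ whose inverse image in $S$ consists of two smooth rational curves with primitive classes;
\item[2)] $C\in\DD_N$ for some $N$ such that $(d+2)/N$ is an odd integer and a sum of two squares.
\end{itemize}
In particular, if $C\in\DD_N$, it has such a splitting curve of degree $N-2$.
\end{Thm}
\begin{proof}
Condition 2) says that there is $\eta\in\Lambda_C\setminus\theta G$ of norm $d+2$. Given $\eta$, Proposition \ref{good} provides a good $F$ with $\gamma(\eta)\cdot F$ odd. Since $F$ is primitive and $I$ is unimodular, there is $x\equiv\gamma(\eta)$ with $x\cdot F=1$.

The class $[x,\eta]$ has degree one on the generic fibre of the genus one fibration. By Riemann--Roch on that fibre, it differs from the class of a section $R$ by a combination of fibre components. As $F$ is good, $R$ has class $[y,\eta]$ for some $y$. The curve $\pi_2(R)$ is a section of the conic bundle, so it is smooth and rational, and $y$ is primitive. Finally $y^2=\nu(\eta)-4$, so $\deg y=y^2+2=d$ by adjunction. This proves 1).

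Conversely, let $[y,\eta]$ be the class of a preimage in $X$ of a curve as in 1). This preimage is smooth and rational, and $y^2=d-2$. So $\nu(\eta)=d+2$, and we must show that $y$ is ordinary. It is not in $2I$, being primitive. If $y\equiv K$, then $y\cdot e$ is odd and nonnegative for every $(-1)$-curve $e$. So $y+K$ is nef, which contradicts $y\cdot(y+K)=-2$.
\end{proof}

\section{Examples}
\subsection{Low degrees}
The first values of $\delta$ are as follows.
$$\begin{array}{c|c|c|c|c|c|c}
\delta(N)&1&2&3&4&5&6\\ \hline
N&3&4&5,7&6,8,10&9,11,13,15&12,14,16,18,20
\end{array}$$
The first two columns are the divisors of hyperflexes and of splitting conics. The degree $3$ is admissible exactly for $N=3,5,7$, the three cases found for nodal cubics in \cite[Proposition 5.7]{A}. For $N=101$ the curve of \cite{A} has degree $99$, while the admissible degrees are the odd $d\geq15$ and the even $d\geq22$.

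The curves in Theorem \ref{all} cannot always be chosen with smooth preimages in $X$. For $N=d=3$, the vector of a preimage has norm $3$ by Lemma \ref{basic}. A smooth rational preimage would then map to an irreducible curve of degree $3$ and square $-1$ on $S$, and there is none.

\subsection{Quartics with two hyperflexes}
The bound on the number of hyperflexes in Theorem \ref{sections} is optimal.

\begin{Prop}\label{two}
There is a smooth quartic $C\in\DD_{16}$ with exactly two hyperflexes which has no splitting curve of degree $14$ with smooth rational preimages in $S$.
\end{Prop}
\begin{proof}
By Proposition \ref{ranktwo} we can take $\Lambda_C=\OO\eta_1\oplus\OO\eta_2$ with $\nu(\eta_j)=3$ and $\langle\eta_1,\eta_2\rangle=1$. Indeed $\nu(a\eta_1+b\eta_2)\geq2|a|^2+2|b|^2$, so the only nonzero vectors of norm at most $3$ are the unit multiples of $\eta_1$ and $\eta_2$. Thus $C$ has exactly two hyperflexes; let $[\ell_j,\eta_j]$ be the corresponding lines. The primitive vector $(2i-1)\eta_1+\eta_2$ has norm $16$, so $C\in\DD_{16}$.

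Suppose that the splitting curve exists, and let $R$ be a preimage in $X$, of class $[x,\eta]$. Then $x^2=12$ and $\nu(\eta)=16$. We first find a conic class $F$ with $x\cdot F=1$. Contract the $(-1)$-curves orthogonal to $x$, obtaining a Del Pezzo surface $S'$. As $x\cdot(K_{S'}+x)=-2$, the class $K_{S'}+x$ is negative on an extremal curve. This is not a $(-1)$-curve, and $S'\neq\PP^2$ because $12$ is not a square. So it is the fibre $F$ of a ruling, and $0<x\cdot F<2$.

In particular $x$ is ordinary, so $\eta=a\eta_1+b\eta_2$ is not divisible by $\theta$. Its norm is even, so neither $a$ nor $b$ is divisible by $\theta$. Hence $x\equiv\ell_1+\ell_2$ modulo $2I+\Z K$, and one of the numbers $\ell_j\cdot F$ is even. By symmetry let it be $\ell_1\cdot F$.

Since $(\ell_1+\iota\ell_1)\cdot F=2$, one of $\ell_1,\iota\ell_1$ lies in a fibre. The two lines over it have vectors $\pm\eta_1$ or $\pm i\eta_1$, and they meet the section $R$ at most once in total. By \eqref{int}, the real or the imaginary part of $\langle\eta,\eta_1\rangle=3a+b$ has absolute value at most $1$. But
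$$48=3\nu(\eta)=|3a+b|^2+8|b|^2$$
forces $|b|^2\in\{1,5\}$ and $|3a+b|^2\in\{40,8\}$. Neither number has the form $s^2$ or $s^2+1$ with $s\in\Z$.
\end{proof}

\appendix
\section{Lattices}
\begin{Lem}\label{local}
Let $\xi\in G$ be primitive of norm $N>0$, and let $p$ be a prime. Then an element of $SU(G_p)$ takes $\xi$ to $w_N$.
\end{Lem}
\begin{proof}
Put $\OO_p=\OO\otimes\Z_p$. Let $r\in\Delta$ have norm $2$, and let $z\in\OO_p$ satisfy $z\bar z=1$. The map
$$y\mapsto y-\tfrac12(1-z)\langle y,r\rangle r$$
is an isometry of $G_p$, because $1-z$ and $\langle y,r\rangle$ lie in $\theta\OO_p$. It fixes $w_N$ and has determinant $z$. So it suffices to find an element of $U(G_p)$.

If $p$ splits, then $G_p=\Z_p^7\oplus(\Z_p^7)^*$ and $U(G_p)=GL_7(\Z_p)$. Both $\xi$ and $w_N$ are pairs of a primitive vector and a primitive linear form, with pairing $N$. A change of basis takes the vector to $(1,0,\dots,0)$ and the form to $(N,1,0,\dots,0)$.

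Otherwise $\OO_p$ is local. Let $G'=\OO_pg_0\oplus\Delta_p^{\oplus2}$. Its hermitian dual $G'^\vee=\OO_pg_0\oplus\theta^{-1}\Delta_p^{\oplus2}$ has norms in $\Z_p$. For $w\in G'^\vee$ and $s\in\Z_p$, the Eichler transformation
$$T_{w,s}(y)=y+\langle y,g_1\rangle w-\langle y,w\rangle g_1-\bigl(\theta^{-1}\nu(w)+is\bigr)\langle y,g_1\rangle g_1$$
is an isometry. It preserves $G_p$ because $\langle y,g_1\rangle\in\theta\OO_p$.

Write $\xi=ag_1+bg_2+\xi'$ with $\xi'\in G'$. If neither $a$ nor $b$ is a unit, then $\langle\xi',w\rangle=1$ for some $w\in G'^\vee$, and $T_{w,0}$ makes $a$ a unit. Using the isometries $(g_1,g_2)\mapsto(g_2,-ig_1)$ and $(g_1,g_2)\mapsto(\bar u^{-1}g_1,ug_2)$, with $u\in\OO_p^\times$, we may therefore assume $b=1$.

Now $T_{w,0}$ replaces $\xi'$ by $\xi'+\bar\theta w$. The $g_0$-coordinate of $\xi'$ is congruent to $N$ modulo $\theta\OO_p$, so we may assume $\xi'=c_Ng_0$. Comparing norms shows that $\theta(a-\lfloor N/2\rfloor)$ has trace zero. Being in $\theta\OO_p$, it equals $2is$ with $s\in\Z_p$. Then $T_{0,s}(\xi)=w_N$.
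\end{proof}

\begin{Lem}\label{e6}
Let $\chi:E_6\to\Z/2$ be a homomorphism. The roots with $\chi=0$ contain a system $A_3$. If $\chi\neq0$, the roots with $\chi=1$ generate $E_6$.
\end{Lem}
\begin{proof}
The discriminant of $E_6$ is odd, so $\chi$ is the product with some $w\in E_6$. Modulo $2E_6$ we may take $w$ to be zero, a root ($36$ classes), or a sum of two orthogonal roots ($27$ classes). The roots orthogonal to two orthogonal roots form a system $A_3$, which gives the first assertion.

If $\chi\ne0$, some simple root has $\chi=1$. Given a simple root $\alpha_1$ with $\chi(\alpha_1)=0$, take a shortest path $\alpha_1,\dots,\alpha_l$ in the Dynkin diagram with $\chi(\alpha_l)=1$. Then $\alpha_1$ is the difference of the roots $\alpha_1+\dots+\alpha_l$ and $\alpha_2+\dots+\alpha_l$, and both have $\chi=1$.
\end{proof}

\end{document}
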